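\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Monotonicity across surgeries]{A short proof of Brendle's monotonicity formula for mean curvature flow with surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Brendle showed that Huisken's Gaussian integral, weighted by an exponential of the mean curvature, is monotone along mean curvature flow with surgery in $\mathbb{R}^3$. We give a short proof of this theorem, on a slightly longer time interval. The inequalities of Jensen and H\"older remove the center of the Gaussian from the problem. What is left is one pointwise inequality, which comes down to a calculation for a surface of revolution.
\end{abstract}
\maketitle

\section{Introduction}

Much of what is known about singularities of mean curvature flow rests on the monotonicity formula of Huisken \cite{Huisken}. For a smooth flow of closed surfaces $M_t \subset \mathbb{R}^3$, it shows that
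\[\int_{M_t} \frac{1}{4\pi (t_0-t)} \, e^{-\frac{|x-p|^2}{4(t_0-t)}}\]
does not increase while $t<t_0$.

This note concerns flows which are interrupted by surgeries. Such flows were constructed by Huisken and Sinestrari \cite{Huisken-Sinestrari} for two-convex hypersurfaces of dimension at least $3$. Mean convex surfaces were treated by Brendle and Huisken \cite{Brendle-Huisken} and by Haslhofer and Kleiner \cite{Haslhofer-Kleiner}. Capping off a neck can increase a Gaussian integral; see Mramor and Wang \cite{Mramor-Wang}, who design a special cap to keep the entropy under control. For the surgery of \cite{Brendle-Huisken}, Brendle \cite{Brendle} found a weighted integral which is exactly monotone. If all surgeries take place on necks of size between $\frac{1}{2H_1}$ and $\frac{1}{H_1}$, and the surgery parameters are chosen suitably, then
\[\int_{M_t} \frac{1}{4\pi (t_0-t)} \, e^{-\frac{|x-p|^2}{4(t_0-t)}-\frac{H}{200 \, H_1}}\]
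does not increase while $t_0-t \geq \frac{5}{9} \, H_1^{-2}$ (\cite{Brendle}, Theorem 3.2). We reprove this result, with $\frac{1}{2}$ in place of $\frac{5}{9}$.

The difficulty is to compare a neck with its cap for all centers $p$ at once. The argument in \cite{Brendle}, the only earlier one that we know of, first estimates a Gaussian integral over exact dilations of a plane curve. It then proves four integral inequalities, one for each of four ranges of heights. The planar estimate and two of these inequalities need separate arguments for nearby and for distant centers.

We keep Brendle's idea of comparing cross sections of equal height, but measure every error against the fraction $u$ by which the surgery shrinks the cross section. A convexity lemma shows that shrinking, together with any displacement which is small compared to $u$, costs only a small multiple of $u$, wherever $p$ lies. This one lemma applies at every height. It then suffices to show that a weighted area element, which does not involve $p$, drops by a definite multiple of $u$. As in \cite{Brendle}, the weight helps here because bending a neck inward raises its curvature. That device goes back to Hamilton \cite{Hamilton}, and is used in \cite{Huisken-Sinestrari} and \cite{Brendle-Huisken}.

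Section \ref{one.surgery} treats a single surgery, starting from its definition. In Section \ref{flow}, we combine the result with the weighted form of Huisken's formula to obtain the theorem.

\section{Effect of one surgery on the weighted Gaussian integral}

\label{one.surgery}

Closed curves are parametrized by $\theta \in \mathbb{R}/\mathbb{Z}$, and $\sigma(\theta) = (\cos 2\pi\theta,\sin 2\pi\theta)$ is the unit circle. The letter $C$ stands for absolute constants. We start with the convexity lemma.

\begin{lemma}
\label{convexity}
Let $0<\eta \leq \frac{1}{4}$ and $0<u<1$. Let $c,g: \mathbb{R}/\mathbb{Z} \to \mathbb{R}^2$ and $W: \mathbb{R}/\mathbb{Z} \to (0,\infty)$ be continuous, with $|c-\sigma| \leq \eta$, $|g-c| \leq \eta u$, and $\max W \leq e^\eta \min W$. Then, for every $q \in \mathbb{R}^2$,
\[\int W \, e^{\langle q,(1-u) \, g \rangle} \, d\theta \leq e^{5\eta u} \int W \, e^{\langle q,c \rangle} \, d\theta.\]
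\end{lemma}

\textbf{Proof.}
We may assume $q \neq 0$. The probability measure $d\nu = (1+4\eta \, \langle \frac{q}{|q|},\sigma \rangle) \, d\theta$ satisfies $\int \langle q,\sigma \rangle \, d\nu = 2\eta \, |q|$, hence $\int \langle q,c \rangle \, d\nu \geq \eta \, |q|$. By Jensen's inequality, $e^{\eta |q|} \leq \int e^{\langle q,c \rangle} \, d\nu \leq e^{4\eta} \int e^{\langle q,c \rangle} \, d\theta$. Therefore,
\[\int W \, e^{\eta |q|} \, d\theta \leq e^{5\eta} \int W \, e^{\langle q,c \rangle} \, d\theta.\]
Since $\langle q,(1-u) \, g \rangle \leq (1-u) \, \langle q,c \rangle + u \, \eta \, |q|$, H\"older's inequality gives
\[\int W \, e^{\langle q,(1-u) \, g \rangle} \, d\theta \leq \Big ( \int W \, e^{\langle q,c \rangle} \, d\theta \Big )^{1-u} \, \Big ( \int W \, e^{\eta |q|} \, d\theta \Big )^u.\]
Inserting the first estimate into the second proves the lemma. \\

We now recall how $\Lambda$-surgery is performed on an $(\hat{\alpha},\hat{\delta},\varepsilon,L)$-neck $N$ of size $1$ (see \cite{Brendle-Huisken}, or Section 2 of \cite{Brendle}). We assume $\Lambda \geq 16$, and put $\ell = \Lambda^{\frac{1}{4}}$ and $b = \Lambda+2\ell$. Note that $2\ell \leq \frac{\Lambda}{4}$. A family of plane curves $f(s,\theta)$, $0<s<b$, will be identified with the surface $(s,\theta) \mapsto (f(s,\theta),s)$.

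The region $N \cap \{0<x_3<b\}$ is such a family $c$, and $\|c-\gamma\|_{C^2} \leq C\varepsilon$ for a simple closed convex curve $\gamma = \gamma(\theta)$. The curvature of $\gamma$ has derivative at most $\frac{1}{100}$ in absolute value with respect to arclength. We parametrize $\gamma$ with constant speed; any parametrization with a uniform $C^2$-bound would serve as well. The construction provides a homotopy $\tilde{\gamma}_r$, $r \geq 0$, such that:
\begin{itemize}
\item $\tilde{\gamma}_r = \gamma$ for $r \leq \frac{1}{4}$, and $\tilde{\gamma}_r = \sigma$ for $r \geq \frac{1}{2}$.
\item Each $\tilde{\gamma}_r$ is $\frac{1}{1+\hat{\delta}}$-noncollapsed. That is, its curvature $\kappa$ is positive, and each of its points is touched by an inscribed disk of radius $\frac{1}{(1+\hat{\delta}) \, \kappa}$.
\item $|\partial_r \tilde{\gamma}_r| + |\partial_r \partial_\theta \tilde{\gamma}_r| + |\partial_r^2 \tilde{\gamma}_r| \leq \omega(\hat{\delta})$, where $\omega(\hat{\delta}) \to 0$ as $\hat{\delta} \to 0$.
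\end{itemize}
The modified surface $\tilde{N}$ agrees with $N$ for $x_3 \leq 0$ and closes up at the point $(0,0,b)$. In between, it is the family $\rho(s) \, g(s,\theta)$, where
\[g(s,\cdot) = \chi(s/\ell) \, c(s,\cdot) + (1-\chi(s/\ell)) \, \tilde{\gamma}_{s/\Lambda}.\]
Here $\chi$ is a fixed cutoff function, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. The smooth profile $\rho: (0,b) \to (0,1)$ is built from
\[\rho_1 = 1-e^{-\frac{4\Lambda}{s}} \qquad \text{and} \qquad \rho_2 = a \, \sqrt{1-z}, \quad z = \frac{a}{a+b-s},\]
where $a = 1-e^{-4}+\frac{1}{3\ell} \, (1-e^{-4})^2$. Namely, $\rho = \rho_1$ on $(0,\Lambda]$, $\rho = \mu(\rho_1,\rho_2)$ on $(\Lambda,\Lambda+\ell]$, and $\rho = \rho_2$ on $(\Lambda+\ell,b)$. The function
\[\mu(x,y) = \tfrac{1}{2} \, \big ( x+y-\ell^{-1} \, \Phi(\ell \, (x-y)) \big )\]
is a smoothed minimum: $\Phi$ is smooth, even, and convex, and $\Phi(x) = |x|$ for $|x| \geq \frac{1}{100}$.

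From now on, we write
\[u = 1-\rho, \qquad m = \rho \, \sqrt{1+(\rho')^2},\]
and $\eta \in (0,\frac{1}{4}]$ is a small absolute constant, to be fixed at the end. The next two lemmas record all that we need from the definitions of $\rho$ and $g$.

\begin{lemma}
\label{profile}
If $\Lambda$ is large enough, depending only on $\eta$, then:
\begin{itemize}
\item[(i)] $u'' \geq 0$ and $m \leq \frac{1}{2} \, (1+\rho^2) + \eta u$ on $(0,b)$.
\item[(ii)] $0 \leq u' \leq u+u'' \leq \frac{1}{2}$ on $(0,\Lambda]$.
\item[(iii)] $u \geq e^{-16}$ on $[\frac{\Lambda}{4},b)$.
\end{itemize}
\end{lemma}

\textbf{Proof.}
Since $m \leq \rho+(u')^2$ and $\rho \leq \frac{1}{2} \, (1+\rho^2)$, the bound for $m$ holds wherever $(u')^2 \leq \eta u$. For $u = e^{-\frac{4\Lambda}{s}}$, we have
\[\frac{(u')^2}{u} = \frac{16}{\Lambda^2} \, \Big ( \frac{\Lambda}{s} \, e^{-\frac{\Lambda}{s}} \Big )^4 \leq \frac{1}{\Lambda^2}, \qquad u'' = \Big ( 1-\frac{s}{2\Lambda} \Big ) \, \frac{(u')^2}{u}.\]
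In particular, $(u')^2 \leq 2uu''$ and $u'' \leq \Lambda^{-2}$ on $(0,\Lambda]$, and all three claims follow on that interval. The same formulas show that $\rho_1$ is concave with $|\rho_1'| \leq \Lambda^{-1}$ for $s \leq 2\Lambda$.

Now let $s>\Lambda$. As $z$ is convex, $\rho_2$ is concave. Convexity of $\Phi$ gives $\Phi(x) \geq |x|$ and $|\Phi'| \leq 1$. Thus $\mu$ is concave, $\mu(x,y) \leq \min \{x,y\}$, and the partial derivatives of $\mu$ are nonnegative with sum $1$. It follows that $\rho'' \leq 0$, and that $u \geq 1-a \geq e^{-16}$ for large $\Lambda$. If $s \leq \Lambda+\ell$, then $z \leq \ell^{-1}$ and $|\rho_2'| = \frac{z^2}{2\sqrt{1-z}} \leq \ell^{-2}$, so $(u')^2 \leq \Lambda^{-1} \leq \eta u$. If $s > \Lambda+\ell$, then
\[2\rho \, |\rho'| = az^2 \leq z \leq 1-a^2 \, (1-z) = 1-\rho^2,\]
so $m^2 \leq \rho^2+\frac{1}{4} \, (1-\rho^2)^2 = \frac{1}{4} \, (1+\rho^2)^2$. \\

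For a family $f$, let $X[f] = (f,f_s,f_\theta,f_{ss},f_{s\theta})$, and let $\kappa[f]$ be the curvature of the plane curve $f(s,\cdot)$. We regard $\sigma$ as a family which is constant in $s$.

\begin{lemma}
\label{errors}
Let $\Lambda$ be as in Lemma \ref{profile}. If $\hat{\delta}$ and $\varepsilon \, e^{4\Lambda/\ell}$ are small enough, depending only on $\eta$, then for $0<s<b$ we have
\begin{gather*}
|X[c]-X[\sigma]| + |\kappa[c]-1| \leq \eta, \\
|X[g]-X[c]| \leq \eta u, \qquad \kappa[g] \geq \kappa[c]-\eta u.
\end{gather*}
\end{lemma}

\textbf{Proof.}
Let $o(1)$ denote terms which tend to $0$ with $\hat{\delta}$ and $\varepsilon$, uniformly in all other data. Integration in $r$ shows that $\|\tilde{\gamma}_r-\sigma\|_{C^1} = o(1)$. Hence a disk inscribed in $\tilde{\gamma}_r$ has radius at most $1+o(1)$, and noncollapsing gives $\kappa[\tilde{\gamma}_r] \geq 1-o(1)$. The curve $\gamma = \tilde{\gamma}_0$ has total curvature $2\pi$ and length $2\pi+o(1)$. So $\kappa[\gamma]-1$ is $o(1)$ in $L^1$, and also uniformly, by the bound on its derivative. In particular, $\gamma$ is bounded in $C^2$, and a $C^2$-perturbation of size $C\varepsilon$ changes its curvature by at most $C\varepsilon$. This proves the first line, with $o(1)$ in place of $\eta$.

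The second line is trivial for $s \leq \ell$, where $g=c$. For $\ell \leq s \leq \frac{\Lambda}{4}$, we have $g-c = (1-\chi(s/\ell)) \, (\gamma-c)$, so both errors are at most $C\varepsilon$, while $u \geq e^{-4\Lambda/\ell}$. For $s \geq \frac{\Lambda}{4}$, we have $g = \tilde{\gamma}_{s/\Lambda}$, so $X[g] = X[\sigma]+o(1)$ and $\kappa[g] \geq 1-o(1)$, while $u \geq e^{-16}$. \\

The area element $J \, d\theta \, ds$ and the mean curvature $H$ of a family $f$ of counterclockwise curves are given by $J^2 = |f_\theta|^2 + \det(f_\theta,f_s)^2$ and
\begin{align*}
J^3 H &= (1+|f_s|^2) \, |f_\theta|^3 \, \kappa[f] \\
&\quad - 2 \, \langle f_s,f_\theta \rangle \, \det(f_\theta,f_{s\theta}) + |f_\theta|^2 \, \det(f_\theta,f_{ss}).
\end{align*}
Given $\tau \geq \frac{1}{2}$ and $r_0 \in [\frac{1}{1000},1]$, we define the weighted area element
\[W[f] = J \, e^{-\frac{|f|^2}{4\tau}-r_0 H}.\]
As long as $f_\theta \neq 0$, $\log W[f]$ is a smooth function of $X[f]$ and $\kappa[f]$ which is decreasing in $\kappa[f]$. It is affine in the bounded parameters $\frac{1}{\tau}$ and $r_0$, so the constants below do not depend on them. Note that $W[\sigma]$ is constant, and that Lemma \ref{errors} gives
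\begin{equation}
\label{almost.constant}
|\log W[c] - \log W[\sigma]| \leq C\eta.
\end{equation}

\begin{lemma}
\label{pointwise}
If $\eta$ is small enough and the surgery parameters are as in Lemma \ref{errors}, then $W[\rho g] \leq e^{-\frac{r_0 u}{4}} \, W[c]$ for $0<s<b$.
\end{lemma}

\textbf{Proof.}
The surface of revolution $\rho\sigma$ has $J = 2\pi m$ and $H = \frac{1}{m}+k$, where $k = u'' \, (1+(u')^2)^{-\frac{3}{2}} \geq 0$. Both $\log m$ and $1-\frac{1}{m}$ are at most $m-1$. Using Lemma \ref{profile}(i) and $1-\rho^2 \geq u$, we obtain
\begin{equation}
\label{model}
\begin{aligned}
\log \frac{W[\rho\sigma]}{W[\sigma]}
&= \log m + \frac{1-\rho^2}{4\tau} + r_0 \, \Big ( 1-\frac{1}{m} \Big ) - r_0 k \\
&\leq (1+r_0) \, \Big ( \eta u - \frac{1-\rho^2}{2} \Big ) + \frac{1-\rho^2}{2} - r_0 k \\
&\leq -r_0 \, \Big ( \frac{u}{2}+k \Big ) + 2\eta u.
\end{aligned}
\end{equation}
For $s>\Lambda$, we have $g=\sigma$ and $u \geq e^{-16}$. The error in \eqref{almost.constant} is then at most $C\eta u$, and the claim follows from \eqref{model}.

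For $s \leq \Lambda$, put $U = (u,u',u'') \in [0,\frac{1}{2}]^3$. By the product rule and the identity $\kappa[\rho f] = \kappa[f]/\rho$, we can write
\[\log W[\rho f] = \Psi(X[f],\kappa[f],U), \qquad \log W[f] = \Psi(X[f],\kappa[f],0)\]
for a smooth function $\Psi(X,\kappa,U)$ which is decreasing in $\kappa$. Fix $(s,\theta)$. The first and second derivatives of $\Psi$ are bounded by $C$ on the convex set where $|X-X[\sigma]| \leq 1$, $|\kappa-1| \leq 1$, and $U \in [0,\frac{1}{2}]^3$. By the second line of Lemma \ref{errors},
\[\log W[\rho g] \leq \Psi(X[g],\kappa[c]-\eta u,U) \leq \log W[\rho c] + C\eta u.\]
Moreover, the gradient of $\Psi(\cdot,\cdot,U)-\Psi(\cdot,\cdot,0)$ is bounded by $C \, |U|$. Hence the first line of Lemma \ref{errors} gives
\[\log \frac{W[\rho c]}{W[c]} \leq \log \frac{W[\rho\sigma]}{W[\sigma]} + C\eta \, |U|.\]
By Lemma \ref{profile}(ii), $|U| \leq 2 \, (u+u'')$ and $k \geq \frac{1}{2} \, u''$. Adding the last two displays to \eqref{model}, we find that
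\[\log \frac{W[\rho g]}{W[c]} \leq -\Big ( \frac{r_0}{2}-C\eta \Big ) \, (u+u'') \leq -\frac{r_0 u}{4}\]
once $C\eta \leq \frac{1}{4000}$. \\

We can now compare the neck with its cap.

\begin{proposition}
\label{single.surgery}
There are positive constants $\delta_*$, $\Lambda_*$, $\varepsilon_*$ for which the following is true, with $E_*(\Lambda) = \varepsilon_* \, e^{-4\Lambda^{3/4}}$. Let $\tilde{N}$ arise by $\Lambda$-surgery from an $(\hat{\alpha},\hat{\delta},\varepsilon,L)$-neck $N$ of size $1$, where $\hat{\delta}<\delta_*$, $\Lambda>\Lambda_*$, and $\varepsilon<E_*(\Lambda)$. Then
\[\int_{\tilde{N} \cap \{0 \leq x_3 \leq b\}} e^{-\frac{|x-p|^2}{4\tau}-r_0 \tilde{H}} \leq \int_{N \cap \{0 \leq x_3 \leq b\}} e^{-\frac{|x-p|^2}{4\tau}-r_0 H}\]
whenever $p \in \mathbb{R}^3$, $\tau \geq \frac{1}{2}$, and $r_0 \in [\frac{1}{1000},1]$. Here $\tilde{H}$ is the mean curvature of $\tilde{N}$.
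\end{proposition}

\textbf{Proof.}
Write $p = (\bar{p},p_3)$ and $q = \frac{\bar{p}}{2\tau}$. The two sides are the values of
\[\int_0^b e^{-\frac{|\bar{p}|^2+(s-p_3)^2}{4\tau}} \, \Big ( \int W[f] \, e^{\langle q,f \rangle} \, d\theta \Big ) \, ds\]
for $f = \rho g$ and $f=c$. By Lemma \ref{errors} and \eqref{almost.constant}, we may apply Lemma \ref{convexity} at each height $s$, with $W = W[c]$ and with $C\eta$ in place of $\eta$. Together with Lemma \ref{pointwise}, this yields
\begin{align*}
\int W[\rho g] \, e^{\langle q,\rho g \rangle} \, d\theta
&\leq e^{-\frac{r_0 u}{4}} \int W[c] \, e^{\langle q,(1-u) \, g \rangle} \, d\theta \\
&\leq e^{(5C\eta-\frac{r_0}{4}) \, u} \int W[c] \, e^{\langle q,c \rangle} \, d\theta.
\end{align*}
We fix $\eta$ so small that Lemma \ref{pointwise} holds and $5C\eta \leq \frac{1}{4000}$. The last exponential factor is then at most $1$. Lemmas \ref{profile} and \ref{errors} supply $\Lambda_*$, $\delta_*$, and $\varepsilon_*$, and integration in $s$ completes the proof.

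\section{Monotonicity along a flow with surgery in $\mathbb{R}^3$}

\label{flow}

Fix $p \in \mathbb{R}^3$ and $t_0 \in \mathbb{R}$, and let
\[K(x,t) = \frac{1}{4\pi (t_0-t)} \, e^{-\frac{|x-p|^2}{4(t_0-t)}}\]
for $t<t_0$. Between surgery times, our argument is the same as in \cite{Brendle}.

\begin{proposition}
\label{smooth}
Along a smooth mean curvature flow of closed, mean convex surfaces, $\int_{M_t} K \, e^{-\lambda H}$ is nonincreasing on $\{t<t_0\}$ for every $\lambda \geq 0$.
\end{proposition}

\textbf{Proof.}
The weighted form of Huisken's formula (\cite{Ecker}, Theorem 4.13) gives
\[\frac{d}{dt} \int_{M_t} K \, \varphi \leq \int_{M_t} K \, (\partial_t-\Delta) \varphi\]
for every smooth function $\varphi \geq 0$ on the flow. We take $\varphi = e^{-\lambda H}$. From $(\partial_t-\Delta) H = |A|^2 H$, we get $(\partial_t-\Delta) \varphi = -(\lambda \, |A|^2 H + \lambda^2 \, |\nabla H|^2) \, \varphi \leq 0$. \\

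\begin{theorem}
\label{main}
Let $M_t$ be a mean curvature flow with surgery of closed, embedded, mean convex surfaces in $\mathbb{R}^3$, in the sense of \cite{Brendle-Huisken}. Assume that every surgery is a $\Lambda$-surgery on an $(\hat{\alpha},\hat{\delta},\varepsilon,L)$-neck of size $r \in [\frac{1}{2H_1},\frac{1}{H_1}]$, with $\hat{\delta}<\delta_*$, $\Lambda>\Lambda_*$, and $\varepsilon<E_*(\Lambda)$ as in Proposition \ref{single.surgery}. Then, for all $p$ and $t_0$,
\[\int_{M_t} \frac{1}{4\pi (t_0-t)} \, e^{-\frac{|x-p|^2}{4(t_0-t)}-\frac{H}{200 \, H_1}}\]
is a nonincreasing function of $t$ on the range $t_0-t \geq \frac{1}{2} \, H_1^{-2}$.
\end{theorem}

\textbf{Proof.}
By Proposition \ref{smooth}, we only have to consider a surgery time $t$. At such a time, finitely many disjoint pieces of necks are replaced by caps as in Section \ref{one.surgery}, and some other parts of the surface are discarded. Discarding cannot increase the integral of a positive function. For a neck of size $r$, rescaling by $\frac{1}{r}$ turns the integral into a constant multiple of the one in Proposition \ref{single.surgery}, with
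\[\tau = \frac{t_0-t}{r^2} \geq \frac{1}{2}, \qquad r_0 = \frac{1}{200 \, H_1 \, r} \in \Big [ \frac{1}{200},\frac{1}{100} \Big ].\]
So each cap contributes no more than the piece it replaces. \\

Since $\frac{1}{2} < \frac{5}{9}$, Theorem \ref{main} contains Theorem 3.2 of \cite{Brendle}. That paper goes on to deduce a regularity theorem and versions in Riemannian three-manifolds. These deductions, which we do not repeat, use the estimates of its Section 2 only through its Proposition 2.7. That proposition is the case $\tau \geq \frac{5}{9}$ of Proposition \ref{single.surgery}, so they can be based on the present proof without change.

\end{document}
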